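\documentclass[12pt]{amsart}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz constants in lossless compressed sensing]{Sharp growth of Lipschitz constants in lossless compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

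\begin{abstract}
Consider a vector in $\RR^n$ with i.i.d.\ entries, each of which is nonzero with probability $\gamma$. Wu and Verd\'u showed that it can be recovered with high probability from $(\gamma+\delta)n$ linear measurements by a decoder whose Lipschitz constant is independent of $n$ and exponential in $1/\delta$. They asked whether a polynomial in $1/\delta$ is possible. We show that in general it is not, and that the optimal growth over all sparse laws is $\exp(\Theta(\log^2(1/\delta)))$. Polynomial growth is restored by a mild condition on the law near the origin. For Gaussian nonzero entries and small $\gamma$, the optimal degree is comparable to $\log(1/\gamma)$.
\end{abstract}

\maketitle

\section{Introduction}

In the papers \cite{WV10,WV12}, Wu and Verd\'u formulate noiseless compressed sensing as a question about product measures. Let $P$ be a Borel probability measure on $\RR$ and let $0<R\leq 1$. An \emph{encoder of rate $R$} is a linear map $A:\RR^n\to\RR^{\lfloor Rn\rfloor}$, a \emph{decoder} is a map $g:\RR^{\lfloor Rn\rfloor}\to\RR^n$, and the \emph{error probability} of the pair is
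$$P^n\left(\{x\in\RR^n: g(Ax)\neq x\}\right).$$
The Lipschitz constant of $g$ measures how stable the recovery is when the measurements are perturbed. Throughout, $|\cdot|$ is the Euclidean norm, $\|A\|$ is the operator norm, and logarithms are natural.

\begin{definition}[decoding constant]
For $0<\eps<1$, let $L_\eps(P,R)\in[0,\infty]$ be the infimum of the numbers $L$ with the following property. For all large $n$, there exist an encoder $A$ of rate $R$ with $\|A\|\leq 1$ and an $L$-Lipschitz decoder $g$ whose error probability is at most $\eps$.
\end{definition}

\begin{remark}
The encoder has to be normalized, since otherwise rescaling makes the Lipschitz constant as small as we like. Another normalization is treated in Remark \ref{r:power}. Geometrically, the set $\{x:g(Ax)=x\}$ lies on an $L$-Lipschitz graph over the row space of $A$. Thus $L_\eps(P,R)$ quantifies the rectifiability of $P^n$. It records how steep a graph of dimension $\lfloor Rn\rfloor$ must be in order to carry mass $1-\eps$.
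\end{remark}

The standard probabilistic model of a sparse signal is the following.

\begin{definition}[sparse measure]
Let $0<\gamma<1$. We say that $P$ is \emph{$\gamma$-sparse} if $P(\{0\})=1-\gamma$ and the conditional measure $P_c:=P(\,\cdot\mid\RR\setminus\{0\})$ is absolutely continuous. We call $P_c$ the \emph{continuous part} of $P$.
\end{definition}

\begin{theorem}[{\cite[Theorem 6]{WV12}}]\label{t:WV}
Let $P$ be $\gamma$-sparse and let $0<\eps<1$. The infimum of the rates at which linear encoders and Lipschitz decoders achieve error probability $\eps$ for all large $n$ is $\gamma$. At every rate $R>\gamma$, the decoders may be chosen with Lipschitz constant
\begin{equation}\label{e:WV}
\frac{\sqrt{eR}}{R-\gamma}\left(\frac{R}{\gamma^2}\right)^{\gamma/(R-\gamma)}\left(\frac{1}{1-\gamma}\right)^{(1-\gamma)/(R-\gamma)}.
\end{equation}
\end{theorem}

\begin{remark}
The threshold $\gamma$ is the R\'enyi information dimension of $P$, but the theorem does not extend in that form to singular measures. Let $P$ be the law of a number in $[0,1]$ whose binary digits are i.i.d.\ and nondegenerate. Its information dimension can be arbitrarily small. A set of positive $P^n$ measure has relative measure arbitrarily close to $1$ in some dyadic cube. By self-similarity, it therefore has chords arbitrarily close to every direction, including those in $\ker A$. Hence $L_\eps(P,R)=\infty$ for all $R<1$.
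\end{remark}

The theory has since been developed in several directions. Donoho, Javanmard, and Montanari \cite{DJM} attain every rate above the information dimension with an efficient algorithm that is stable under random noise. Alberti, B\"olcskei, De Lellis, Koliander, and Riegler \cite{ABDKR} treat rectifiable random vectors. Gutman and \'Spiewak \cite{GS} study H\"older and Lipschitz decoders for stationary sources.

The constant \eqref{e:WV} is exponential in $1/(R-\gamma)$. We know of no improvement of this growth in the literature, and Wu and Verd\'u left the following question open.

\begin{problem}[{\cite[Remark 6]{WV12}}]\label{p:WV}
How small can the Lipschitz constant of the decoder be at a rate $R>\gamma$? In particular, for sparse signals, can it be made to diverge only polynomially as $R\downarrow\gamma$?
\end{problem}

Our first result replaces the exponential by a quasi-polynomial, for every sparse measure.

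\begin{maintheorem}\label{t:A}
Let $P$ be $\gamma$-sparse, let $0<\eps<1$, and let $0<\delta\leq 1-\gamma$. Put $\theta=\sqrt{2\log(8/\delta)}$. Then
\begin{equation}\label{e:A1}
L_\eps(P,\gamma+\delta)\leq\frac{12}{\delta}\left(\frac{4+4\theta^2}{\delta}\right)^{2\theta^2+\theta}=\exp\left((4+o(1))\log^2(1/\delta)\right),
\end{equation}
where $o(1)$ refers to $\delta\downarrow0$. Suppose in addition that there exist $M<\infty$ and $0<\beta\leq1$ such that
\begin{equation}\label{e:holder}
P_c([-r,r])\leq Mr^\beta\quad\text{for all }r>0.
\end{equation}
Then there is a constant $C$, depending only on $P_c$, such that
\begin{equation}\label{e:A2}
\limsup_{\delta\downarrow0}\frac{\log L_\eps(P,\gamma+\delta)}{\log(1/\delta)}\leq C\log(2/\gamma).
\end{equation}
\end{maintheorem}

The encoders are Gaussian matrices whose columns are multiplied by weights of widely varying size. For \eqref{e:A1}, the distribution of the encoder does not depend on $P_c$. Unequal column weights are a familiar device in coding theory; compare the power allocation of Joseph and Barron \cite{JB}. We analyze the encoders with Gordon's theorem \cite{Gordon}, as was done for convex recovery in \cite{RV,Stojnic,CRPW}. In place of a convex penalty we use the concave penalty of Zhang \cite{Zhang}, at all scales at once.

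Our second result shows that neither bound can be improved, apart from the constants in the exponents, by any choice of encoder and decoder.

\begin{maintheorem}\label{t:B}
There is an absolutely continuous probability measure $P_*$ on $\RR$, of finite variance, with the following property. For all $0<\gamma,\eps<1$, the $\gamma$-sparse measure $P$ with continuous part $P_*$ satisfies
\begin{equation}\label{e:B1}
\liminf_{\delta\downarrow0}\frac{\log L_\eps(P,\gamma+\delta)}{\log^2(1/\delta)}\geq\frac1{16}
\quad\text{and}\quad
\limsup_{\delta\downarrow0}\frac{\log L_\eps(P,\gamma+\delta)}{\log^2(1/\delta)}\geq\frac14.
\end{equation}
If instead the continuous part of $P$ is the standard Gaussian measure, then
\begin{equation}\label{e:B2}
\liminf_{\delta\downarrow0}\frac{\log L_\eps(P,\gamma+\delta)}{\log(1/\delta)}\geq\log(1/\gamma)-3.
\end{equation}
\end{maintheorem}

The measure $P_*$ is an explicit mixture of centered Gaussians. The proof adds noise to the measurements and follows the conditional entropy of the support as the noise is turned off. Differentiating an entropy along a family of channels is the method of \cite{GSV,MMU}. Entropy bounds for support recovery in which the large entries are revealed to the decoder appear in \cite{RG}. The new ingredient is a closed differential inequality for the entropy that holds for every matrix; see Lemmas \ref{l:dissipation} and \ref{l:entropy}.

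Theorems \ref{t:A} and \ref{t:B} combine to answer Problem \ref{p:WV}.

\begin{corollary}\label{c:main}
Let $0<\gamma,\eps<1$. There is a $\gamma$-sparse measure $P$ for which $L_\eps(P,\gamma+\delta)$ grows faster than every power of $1/\delta$. Moreover, for all small $\delta>0$,
$$\frac1{17}\log^2(1/\delta)\leq\sup_{P\text{ is $\gamma$-sparse}}\log L_\eps(P,\gamma+\delta)\leq5\log^2(1/\delta).$$
\end{corollary}

We do not determine the best constant in front of $\log^2(1/\delta)$, nor the exact degree in the Gaussian case.

\bigskip

The upper bounds are established in \S2 and the lower bounds in \S3. The two sections can be read independently.

\section{Proof of Theorem \ref{t:A}}

We derive both parts of Theorem \ref{t:A} from a one-dimensional criterion that applies to arbitrary measures. Let $\xi$ be a standard Gaussian variable. For $\theta\geq1$ and $y,z\in\RR$, define
\begin{align*}
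\rho_\theta(y)&:=\theta^2-(\theta-|y|)_+^2,\\
\varphi_\theta(y,z)&:=z^2-\min\{(y+z)^2,\theta^2\}+\rho_\theta(y),\\
\psi_\theta(y)&:=\EE\,\varphi_\theta(y,\xi).
\end{align*}
One may view $\psi_\theta(y)$ as the number of measurements consumed by an entry of size $y$ at unit resolution. For large $\theta$, it is nearly $0$ when $y$ is very small and nearly $1$ when $y$ is very large, but it is of order $\theta^2$ in between. The column weights serve to average out this excess.

\begin{theorem}\label{t:criterion}
Let $P$ be a Borel probability measure on $\RR$ and let $0<\delta<R\leq1$. Let $\theta:(0,\infty)\to[1,\Theta]$ be continuous, and constant near $0$ and near $\infty$. Put
$$d(\sigma):=\int\psi_{\theta(\sigma)}(x/\sigma)\,dP(x).$$
If $c>0$ and
\begin{equation}\label{e:criterion}
\int_0^1d(\tau u^{-c})\,du\leq R-\frac{3\delta}4\quad\text{for all }\tau>0,
\end{equation}
then for all $0<\eps<1$,
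$$L_\eps(P,R)\leq\frac{12}{\delta}\left(\frac{4+4\Theta^2}{\delta}\right)^{c}.$$
\end{theorem}

We need Gordon's theorem in the following form, which includes Gaussian concentration; see also \cite[\S3]{CRPW}.

\begin{theorem}[\cite{Gordon}]\label{t:gordon}
Let $K$ be a nonempty subset of the unit sphere of $\RR^n$. Let $\omega(K):=\EE\sup_{v\in K}\langle\boldsymbol\xi,v\rangle$, where $\boldsymbol\xi$ is a standard Gaussian vector. If $G$ is a $k\times n$ matrix with independent standard Gaussian entries, then for all $s>0$,
$$\PP\left(\inf_{v\in K}|Gv|<\sqrt{k-1}-\omega(K)-s\right)\leq e^{-s^2/2}.$$
\end{theorem}

The next lemma lets us estimate Gaussian widths one coordinate at a time.

\begin{lemma}\label{l:pointwise}
For all $\theta\geq 1$ and $y,y',z\in\RR$,
\begin{equation}\label{e:pointwise}
2z(y'-y)-(y'-y)^2\leq\varphi_\theta(y,z)+\rho_\theta(y')-\rho_\theta(y).
\end{equation}
Moreover, $0\leq\varphi_\theta(y,z)\leq z^2+\theta^2$.
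\end{lemma}

\begin{proof}
Put $a=y+z$. The left side of \eqref{e:pointwise} equals $z^2-(a-y')^2$, so we must show that
$$(a-y')^2+\rho_\theta(y')\geq\min\{a^2,\theta^2\}.$$
This is clear if $|y'|\geq\theta$. If $|y'|<\theta$, then $\rho_\theta(y')=2\theta|y'|-|y'|^2$, and the left side is at least $a^2+2|y'|(\theta-|a|)$. When $|a|\leq\theta$, this is at least $a^2$. When $|a|>\theta$, it is at least $a^2+2\theta(\theta-|a|)=\theta^2+(|a|-\theta)^2$. This proves \eqref{e:pointwise}. Taking $y'=y$ gives $\varphi_\theta\geq0$, and the upper bound holds because $\rho_\theta\leq\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Put $u_0=\delta/(4+4\Theta^2)$. Let $W_1,W_2,\dots$ have the law of $\max\{u,u_0\}^c$, where $u$ is uniform on $(0,1)$. Let $X_1,X_2,\dots$ have law $P$, and let $\xi_1,\xi_2,\dots$ be standard Gaussian. All of these variables are independent. For $\tau>0$ and $x\in\RR$, write
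$$r_i(x,\tau):=\rho_{\theta(\tau/W_i)}(W_ix/\tau),\qquad f_i(x,\tau):=\varphi_{\theta(\tau/W_i)}(W_ix/\tau,\xi_i).$$
Since $0\leq d\leq1+\Theta^2$, hypothesis \eqref{e:criterion} gives
\begin{equation}\label{e:mean}
\EE f_1(X_1,\tau)=\EE\,d(\tau/W_1)\leq R-\frac{3\delta}4+u_0(1+\Theta^2)=R-\frac\delta2\quad\text{for all }\tau>0.
\end{equation}

The random functions $r_i(X_i,\cdot)$ and $f_i(X_i,\cdot)$ extend continuously to the compact interval $[0,\infty]$, and they are bounded by $\xi_i^2+\Theta^2$. We apply the law of large numbers in the separable Banach space $C[0,\infty]$; see \cite[Chapter 7]{LT}. It shows first that
$$\zeta_n:=\sup_{\tau>0}\left|\frac1n\sum_{i=1}^nf_i(X_i,\tau)-\EE f_1(X_1,\tau)\right|\quad\text{satisfies}\quad\EE\zeta_n\to0.$$
It also provides numbers $\kappa_n\to0$ such that, with probability tending to $1$, the vector $X=(X_1,\dots,X_n)$ belongs to the closed set
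$$T:=\left\{x\in\RR^n:\sup_{\tau>0}\left|\frac1n\sum_{i=1}^nr_i(x_i,\tau)-\EE r_1(X_1,\tau)\right|\leq\kappa_n\right\}.$$
The set $T$ is random only through the weights.

Let $\Delta=\diag(W_1,\dots,W_n)$ and $\boldsymbol\xi=(\xi_1,\dots,\xi_n)$. For $x\in T$, consider the set of directions
$$K(x):=\left\{\frac{\Delta(x'-x)}{|\Delta(x'-x)|}:x'\in T\setminus\{x\}\right\}.$$
Let $x,x'\in T$, put $v=\Delta(x'-x)$, and suppose that $\langle\boldsymbol\xi,v\rangle>0$. Choose $\tau=|v|^2/\langle\boldsymbol\xi,v\rangle$. Apply \eqref{e:pointwise} in the $i$th coordinate with threshold $\theta(\tau/W_i)$ and with $y=W_ix_i/\tau$, $y'=W_ix_i'/\tau$, $z=\xi_i$. Because both $x$ and $x'$ belong to $T$, summation yields
$$\frac{\langle\boldsymbol\xi,v\rangle^2}{|v|^2}=\sum_{i=1}^n\left(\frac{2\xi_iv_i}{\tau}-\frac{v_i^2}{\tau^2}\right)\leq\sum_{i=1}^nf_i(x_i,\tau)+2\kappa_nn.$$
Set $\omega(\emptyset)=0$. By \eqref{e:mean} and Jensen's inequality, on the event $X\in T$ we obtain
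$$\omega(K(X))^2\leq n\left(R-\frac\delta2+\EE[\zeta_n\mid X,\Delta]+2\kappa_n\right).$$
The last two terms in the parentheses tend to $0$ in probability.

Now let $G$ be a $\lfloor Rn\rfloor\times n$ standard Gaussian matrix, independent of everything else. Call a point $x\in T$ \emph{good} if
\begin{equation}\label{e:good}
|G\Delta(x'-x)|\geq\frac\delta4\sqrt n\,|\Delta(x'-x)|\quad\text{for all }x'\in T.
\end{equation}
Since $R\leq1$, we have $\sqrt R-\sqrt{R-\delta/2}>\delta/4$. Apply Theorem \ref{t:gordon} conditionally on $(X,\Delta)$, with $s=n^{1/4}$. It shows that $X$ is good with probability tending to $1$. The standard bound $\|G\|\leq3\sqrt n$ also holds with probability tending to $1$. By Fubini's theorem, for all large $n$ we can therefore fix $G$ and $\Delta$ so that $\|G\|\leq3\sqrt n$ and the closed set $E$ of good points has $P^n(E)\geq1-\eps$.

Let $A=G\Delta/(3\sqrt n)$. The weights lie in $[u_0^c,1]$, so $\|A\|\leq1$, and \eqref{e:good} gives
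$$|Ax-Ax'|\geq\frac{\delta u_0^c}{12}|x-x'|\quad\text{for all }x,x'\in E.$$
By Kirszbraun's theorem \cite[2.10.43]{Federer}, the inverse of $A|_E$ extends to a decoder with Lipschitz constant at most $12\delta^{-1}u_0^{-c}$.
\end{proof}

To verify \eqref{e:criterion}, we use the following estimates.

\begin{lemma}\label{l:psi}
Let $\theta\geq1$ and $y\in\RR$. Then
\begin{enumerate}
\item $\psi_\theta(y)\leq2e^{-\theta^2/2}+2\theta|y|$;
\item $\psi_\theta(y)\leq1+\theta^2\,\PP(|y+\xi|<\theta)$;
\item if $y\neq0$ and $c\geq2\theta^2+\theta$, then
$$\int_0^1\psi_\theta(yu^c)\,du\leq1+2e^{-\theta^2/2}-\left(1-\frac{2\theta^2+\theta}{c}\right)\min\left\{1,(\theta/|y|)^{1/c}\right\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $|y+\xi|$ stochastically dominates $|\xi|$, and $\rho_\theta(y)\leq2\theta|y|$. Hence $\psi_\theta(y)\leq\EE(\xi^2-\theta^2)_++2\theta|y|$. Integrating the bound $\PP(\xi^2>s)\leq e^{-s/2}$ over $s>\theta^2$ gives (1). Since $\rho_\theta\leq\theta^2$, we also have $\psi_\theta(y)\leq1+\EE(\theta^2-(y+\xi)^2)_+$, which gives (2).

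For (3), we may assume $y>0$. Put $u_1=\min\{1,(\theta/y)^{1/c}\}$, so that $yu_1^c\leq\theta$. By (1),
$$\int_0^{u_1}\left(\psi_\theta(yu^c)-1\right)du\leq2e^{-\theta^2/2}+u_1\left(\frac{2\theta^2}{c}-1\right).$$
If $u_1<1$, substitute $z=yu^c$ on the interval $(u_1,1)$. There $z\geq\theta$ and $u=u_1(z/\theta)^{1/c}\leq u_1z/\theta$, whence $du=u\,dz/(cz)\leq u_1\,dz/(c\theta)$. By (2),
$$\int_{u_1}^1\left(\psi_\theta(yu^c)-1\right)du\leq\frac{u_1\theta}{c}\int_\theta^\infty\PP(\xi>z-\theta)\,dz\leq\frac{u_1\theta}{c}.$$
Adding the two estimates proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Let $R=\gamma+\delta$, so that the right side of \eqref{e:criterion} is $\gamma+\delta/4$.

For \eqref{e:A1}, take the constant threshold $\theta=\sqrt{2\log(8/\delta)}$ and $c=2\theta^2+\theta$. Then $2e^{-\theta^2/2}=\delta/4$. Using Lemma \ref{l:psi}(1) at $x=0$ and Lemma \ref{l:psi}(3) at $x\neq0$, we find that
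$$\int_0^1d(\tau u^{-c})\,du\leq(1-\gamma)\frac\delta4+\gamma\left(1+\frac\delta4\right)=\gamma+\frac\delta4.$$
Theorem \ref{t:criterion} now gives \eqref{e:A1}.

Next assume \eqref{e:holder}. Dilating $P$ does not change its decoding constant, so after changing $M$ we may assume that $P_c([-1,1])\geq1/2$. Let $0<\sigma_1\leq\sigma_0\leq e^{-1/\beta}$ be chosen below. Define
$$\theta(\sigma):=\sqrt{2\beta\log(1/\sigma)}\quad\text{for }\sigma_1\leq\sigma\leq\sigma_0,$$
and extend $\theta$ continuously by constants on both sides. Put $\theta_0=\theta(\sigma_0)\geq\sqrt2$ and
$$c:=12\log(1/\sigma_0)=6\theta_0^2/\beta.$$
Suppose that $\sigma\leq\sigma_0$, and let $s=\max\{\sigma,\sigma_1\}$. By \eqref{e:holder},
$$\int\PP(|x/\sigma+\xi|<\theta(s))\,dP_c(x)\leq M\sigma^\beta\,\EE(\theta(s)+|\xi|)^\beta\leq Ms^\beta(\theta(s)+1).$$
Hence parts (1) and (2) of Lemma \ref{l:psi} give
\begin{equation}\label{e:fine}
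d(\sigma)-\gamma\leq2s^\beta+M\theta(s)^2(\theta(s)+1)s^\beta\leq C_1\left(\sigma^{\beta/2}+\sigma_1^{\beta/2}\right)\quad\text{for }\sigma\leq\sigma_0,
\end{equation}
where $C_1$ depends only on $M$ and $\beta$.

Fix $\tau>0$, and put $\tau_*=\max\{\tau,\sigma_0\}$ and $u_*=(\tau/\tau_*)^{1/c}$. At scales $\sigma\geq\tau_*$ the threshold equals $\theta_0$. Also, $(2\theta_0^2+\theta_0)/c\leq1/2$, and for $0<|x|\leq1$ we have $(\theta_0\tau_*/|x|)^{1/c}\geq\sigma_0^{1/c}\geq1/2$. Therefore parts (1) and (3) of Lemma \ref{l:psi} give
$$\int_0^{u_*}\left(d(\tau u^{-c})-\gamma\right)du=u_*\int_0^1\left(d(\tau_*u^{-c})-\gamma\right)du\leq u_*\left(2\sigma_0^\beta-\frac\gamma8\right).$$
If $u_*<u<1$, then $\tau u^{-c}=\sigma_0(u_*/u)^c<\sigma_0$. Since $c\beta/2\geq2$, estimate \eqref{e:fine} gives
$$\int_{u_*}^1\left(d(\tau u^{-c})-\gamma\right)du\leq C_1\sigma_0^{\beta/2}u_*+C_1\sigma_1^{\beta/2}.$$
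Choose $\sigma_0$ and $\sigma_1$ so that
$$\sigma_0^{\beta/2}=\frac{\gamma}{8(2+C_1)}\quad\text{and}\quad\sigma_1^{\beta/2}=\delta\,\sigma_0^{\beta/2}.$$
Then the two integrals add up to at most $\delta/4$, and \eqref{e:criterion} holds. The exponent $c$ does not depend on $\delta$, while $\Theta^2=\theta(\sigma_1)^2=O(\log(1/\delta))$ as $\delta\downarrow0$. By Theorem \ref{t:criterion}, the left side of \eqref{e:A2} is at most
$$1+c=1+\frac{24}{\beta}\log\frac{8(2+C_1)}{\gamma}\leq C\log(2/\gamma).$$
This proves \eqref{e:A2}.
\end{proof}

\section{Proof of Theorem \ref{t:B}}

Let $V_1$ be a random variable that takes countably many values in $[0,1]$, with $\PP(V_1>0)=\gamma\in(0,1)$. Let $Z_1$ be an independent standard Gaussian variable. The law $P$ of $V_1Z_1$ is $\gamma$-sparse. Fix a value $v>0$ that $V_1$ takes with positive probability, and fix $K\in[1,\infty]$ such that $V_1$ takes no value in $(v,Kv)$. Define
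$$p:=\PP(V_1=v),\qquad q:=\PP(0<V_1<v),\qquad c:=\log\left(1+\frac{1-\gamma}{p}\right).$$
Both parts of Theorem \ref{t:B} follow from the next estimate, in which $\|A\|_{HS}$ is the Hilbert--Schmidt norm.

\begin{theorem}\label{t:lower}
Let $0<\delta\leq1-\gamma$ and $0<L<\infty$. Suppose that for all large $n$ there exist an encoder $A$ of rate $\gamma+\delta$ and an $L$-Lipschitz decoder $g$ such that
\begin{equation}\label{e:hyp}
\|A\|_{HS}^2\leq n\quad\text{and}\quad\int|g(Ax)-x|^2\,dP^n(x)=o(n).
\end{equation}
If $\delta+q+L^2/K^2\leq\eta\leq p/4$, then
$$L\geq\left(\frac{c\eta}{4}\right)^3\left(\frac{p}{4\eta}\right)^c.$$
\end{theorem}

We first set up notation. We write $H$ for Shannon entropy and $h$ for differential entropy; see \cite{CT} for their basic properties. Let $k=\lfloor(\gamma+\delta)n\rfloor$, and let $A$ be any $k\times n$ matrix, with columns $a_1,\dots,a_n$. Let $(V_i,Z_i)$, $1\leq i\leq n$, be independent copies of $(V_1,Z_1)$, and put $X_i=V_iZ_i$. Let $N$ be an independent standard Gaussian vector in $\RR^k$. Define
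$$U_i:=V_i\,\chi_{\{V_i\neq v\}},\qquad Y_t:=\frac{e^t}{v}AX+N,\qquad\Phi(t):=H(V\mid U,Y_t).$$
The vector $U$ reveals each $V_i$, except that it does not distinguish $v$ from $0$. In particular, $\Phi(t)\leq H(V\mid U)\leq n\log2$.

Given $V$, the pair $(Z,Y_t)$ is Gaussian. With $B:=v^{-1}A\diag(V)$, we have
$$m_i(t):=\Var(Z_i\mid V,Y_t)=\left((I+e^{2t}B^{T}B)^{-1}\right)_{ii}.$$
Note that $m_i(t)\in[0,1]$ is nonincreasing in $t$, and that $m_i(t)=1$ when $V_i=0$.

The first lemma says that information about the support can only come from measurements that are not being spent on the values of the nonzero entries.

\begin{lemma}\label{l:dissipation}
The function $\Phi$ is Lipschitz, and for almost every $t$,
$$-\Phi'(t)\leq\delta n+\sum_{i=1}^n\EE[m_i(t);\,V_i>0].$$
\end{lemma}

\begin{proof}
Since $U$ is a function of $V$, symmetry of mutual information gives
$$\Phi(t)=H(V\mid U)-h(Y_t\mid U)+h(Y_t\mid V).$$
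Adding independent noise does not decrease differential entropy. Hence
$$h(Y_t\mid U)-kt=h(v^{-1}AX+e^{-t}N\mid U)$$
is nonincreasing in $t$. On the other hand,
$$h(Y_t\mid V)=\frac k2\log(2\pi e)+\frac12\,\EE\log\det(I+e^{2t}B^TB),$$
and the derivative of this expression is
$$\sum_{i=1}^n\EE[1-m_i(t)]=\gamma n-\sum_{i=1}^n\EE[m_i(t);\,V_i>0].$$
Also, $\Phi$ is nonincreasing by the data processing inequality. Since $k-\gamma n\leq\delta n$, it follows that for $s<t$,
$$0\leq\Phi(s)-\Phi(t)\leq\int_s^t\left(\delta n+\sum_{i=1}^n\EE[m_i(r);\,V_i>0]\right)dr.$$
Both assertions follow.
\end{proof}

The second lemma goes in the opposite direction. As long as the values of some entries remain uncertain, so does the support.

\begin{lemma}\label{l:entropy}
For every $t$,
$$\Phi(t)\geq c\sum_{i=1}^n\EE[m_i(t);\,V_i=v].$$
If $\|A\|_{HS}^2\leq n$, then $\Phi(0)\geq cpn/2$.
\end{lemma}

\begin{proof}
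Write $V_{-i}=(V_j)_{j\neq i}$. By the chain rule, and because conditioning reduces entropy,
\begin{equation}\label{e:chain}
\Phi(t)\geq\sum_{i=1}^nH(V_i\mid V_{-i},U_i,Y_t).
\end{equation}
Fix $i$ and condition on $V_{-i}$. Then $Y_t$ is the sum of $e^t(X_i/v)a_i$ and a centered Gaussian vector that is independent of $(V_i,Z_i)$ and has covariance $\Sigma_i\geq I$. Multiply by $\Sigma_i^{-1/2}$ and discard the components orthogonal to $\Sigma_i^{-1/2}a_i$, which are pure noise. This shows that observing $Y_t$ is equivalent to observing
$$\sqrt{\lambda_i}\,X_i/v+\xi,\qquad\text{where }\lambda_i:=e^{2t}\langle a_i,\Sigma_i^{-1}a_i\rangle\leq e^{2t}|a_i|^2$$
and $\xi$ is an independent standard Gaussian variable. The number $\lambda_i$ is independent of $V_i$, and $m_i(t)=(1+\lambda_i)^{-1}$ when $V_i=v$.

The scalar observation has the $N(0,1)$ density $f_0$ when $V_i=0$, and the $N(0,1+\lambda_i)$ density $f_1$ when $V_i=v$. Given $U_i=0$, the posterior probability that $V_i=v$ is $pf_1/(pf_1+(1-\gamma)f_0)$. Keeping only the contribution of the event $V_i=v$ to the entropy, we obtain
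$$H(V_i\mid V_{-i},U_i,Y_t)\geq p\,\EE\int_{\RR}f_1\log\left(1+\frac{1-\gamma}{p}\,\frac{f_0}{f_1}\right).$$
By concavity and monotonicity, $\log(1+(1-\gamma)s/p)\geq c\min\{1,s\}$ for all $s\geq0$. Moreover, $f_1\geq(1+\lambda_i)^{-1/2}f_0$ pointwise. Thus the right side is at least
$$cp\,\EE\int_\RR\min\{f_0,f_1\}\geq cp\,\EE(1+\lambda_i)^{-1/2}\geq cp\,\EE(1+\lambda_i)^{-1}=c\,\EE[m_i(t);\,V_i=v].$$
With \eqref{e:chain}, this proves the first assertion. At $t=0$, the same computation and Jensen's inequality give $\Phi(0)\geq cp\sum_i(1+|a_i|^2)^{-1}\geq cpn/2$.
\end{proof}

The two lemmas prevent the entropy from decaying faster than $e^{-t/c}$ until it is of order $c\eta n$. A Lipschitz decoder forces it to be small soon after time $\log L$.

\begin{proof}[Proof of Theorem \ref{t:lower}]
Below, $o(1)$ refers to $n\to\infty$ with all other parameters fixed. Put
$$\widehat X(t):=g(ve^{-t}Y_t)=g(AX+ve^{-t}N).$$
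Since $k\leq n$, the Lipschitz bound and \eqref{e:hyp} imply
\begin{equation}\label{e:mse}
\EE|\widehat X(t)-X|^2\leq\left(L^2v^2e^{-2t}+o(1)\right)n.
\end{equation}

We begin with a lower bound for $\Phi(t)$, $t\geq0$. Split the sum in Lemma \ref{l:dissipation} according to the size of $V_i$. The terms with $0<V_i<v$ contribute at most $qn$. The terms with $V_i=v$ contribute at most $\Phi(t)/c$, by Lemma \ref{l:entropy}. If $V_i>v$, then $V_i\geq Kv$, and $\widehat X_i(0)/V_i$ is an estimator of $Z_i$ based on $(V,Y_0)$. Since the conditional mean minimizes the mean square error, \eqref{e:mse} gives
$$\sum_{i=1}^n\EE[m_i(t);\,V_i>v]\leq\sum_{i=1}^n\EE[m_i(0);\,V_i>v]\leq\left(\frac{L^2}{K^2}+o(1)\right)n.$$
Therefore $-\Phi'(t)\leq(\eta+o(1))n+\Phi(t)/c$ for almost every $t\geq0$, where the error term does not depend on $t$. Integrating this inequality from $\Phi(0)\geq cpn/2$, we find that
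\begin{equation}\label{e:slow}
\frac{\Phi(t)}{n}\geq\frac{cp}{2}\,e^{-t/c}-c\eta-o(1).
\end{equation}

We turn to an upper bound. Let $b=(Le^{-t})^{2/3}$. From $(U,Y_t)$, guess that $V_i=v$ if $U_i=0$ and $|\widehat X_i(t)|>bv$, and otherwise guess that $V_i=U_i$. Let $\pi_i$ be the probability that this guess is wrong. A wrong guess implies that $|Z_i|\leq2b$ or $|\widehat X_i(t)-X_i|>bv$. By \eqref{e:mse} and Chebyshev's inequality,
$$\frac1n\sum_{i=1}^n\pi_i\leq2b+\frac{L^2e^{-2t}}{b^2}+o(1)=3b+o(1).$$
The vector $V$ is determined by $U$, $Y_t$, and the set of indices at which the guess is wrong. The indicator of an event of probability $\pi_i$ has entropy at most $2\sqrt{\pi_i}$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{e:fast}
\frac{\Phi(t)}{n}\leq2\sqrt{3b}+o(1)\leq4(Le^{-t})^{1/3}+o(1).
\end{equation}

Take $t=c\log(p/(4\eta))\geq0$ and let $n\to\infty$. Then \eqref{e:slow} and \eqref{e:fast} yield $c\eta\leq4(Le^{-t})^{1/3}$, which is the desired inequality.
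\end{proof}

It remains to pass from a fixed error probability, possibly close to $1$, to hypothesis \eqref{e:hyp}. This is a version of the classical blowing-up argument.

\begin{lemma}\label{l:blowup}
If $\|A\|\leq1$, the decoder $g$ is $L$-Lipschitz, and the error probability is at most $\eps<1$, then
$$\EE|g(AX)-X|^2\leq C_\eps(L+1)^2n^{3/4}.$$
\end{lemma}

\begin{proof}
Write $\|\cdot\|_4$ for the $\ell^4$ norm. Since $\EE\|X\|_4^4\leq3n$, Markov's inequality shows that the compact set
$$E:=\left\{x:g(Ax)=x\text{ and }\|x\|_4^4\leq6n/(1-\eps)\right\}$$
has $P^n(E)\geq(1-\eps)/2$. Let $D$ be the least number of coordinates in which $X$ differs from a point of $E$. Changing one coordinate of $X$ changes $D$ by at most $1$, so $\Var D\leq n$ by the Efron--Stein inequality \cite[Chapter 3]{BLM}. Since $\PP(D=0)(\EE D)^2\leq\Var D$, we obtain $\EE D\leq(2n/(1-\eps))^{1/2}$. If $x'\in E$ differs from $X$ in $D$ coordinates, then
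$$|g(AX)-X|^2\leq(L+1)^2|X-x'|^2\leq(L+1)^2D^{1/2}\left(\|X\|_4+\left(\frac{6n}{1-\eps}\right)^{1/4}\right)^2.$$
Take expectations and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
The bound $\|A\|\leq1$ implies $\|A\|_{HS}^2\leq n$. By Lemma \ref{l:blowup}, hypothesis \eqref{e:hyp} therefore holds for every $L>L_\eps(P,\gamma+\delta)$.

Let $v_j=\exp(-5^j)$ for $j\geq1$, and define
$$P_*:=\kappa\sum_{j=1}^\infty\exp(-2^j)\,N(0,v_j^2),$$
where $\kappa$ is the normalizing constant. This measure is absolutely continuous and has finite variance. The corresponding $\gamma$-sparse measure $P$ is the law of $V_1Z_1$, where $\PP(V_1=v_j)=\gamma\kappa\exp(-2^j)$. Put $\delta_j=\exp(-2^{j+1})$. We claim that for all large $j$,
\begin{equation}\label{e:claim}
\log L_\eps(P,\gamma+\delta)\geq4^j-O(2^j)\quad\text{for all }0<\delta\leq\delta_j,
\end{equation}
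where the implied constant depends only on $\gamma$.

Let $0<\delta\leq\delta_j$ and $L>L_\eps(P,\gamma+\delta)$. In bounding $L$ from below, we may assume that $L\leq\exp(4^j)$. We apply Theorem \ref{t:lower} with $v=v_j$ and $K=v_{j-1}/v_j=\exp(4\cdot5^{j-1})$. Here $p=\gamma\kappa\exp(-2^j)$ and $q\leq2\kappa\delta_j$. For large $j$ we have $L^2/K^2\leq\delta_j$, and so $\eta:=(2+2\kappa)\delta_j$ satisfies
$$\delta+q+L^2/K^2\leq\eta\leq p/4.$$
Furthermore,
$$c=2^j+O(1),\qquad\log\frac{p}{4\eta}=2^j+O(1),\qquad\log\frac{c\eta}{4}=O(2^j).$$
Thus Theorem \ref{t:lower} gives $\log L\geq4^j-O(2^j)$, which proves \eqref{e:claim}.

Now $\log^2(1/\delta_j)=4^{j+1}$, and $\log^2(1/\delta)<4^{j+2}$ whenever $\delta_{j+1}<\delta\leq\delta_j$. Hence \eqref{e:claim} implies both inequalities in \eqref{e:B1}.

Finally, suppose that $P_c$ is the standard Gaussian measure. Then $V_1$ takes only the values $0$ and $1$. We have $v=1$, $K=\infty$, $p=\gamma$, $q=0$, and $c=\log(1/\gamma)$. For $\delta\leq\min\{\gamma/4,1-\gamma\}$, Theorem \ref{t:lower} with $\eta=\delta$ gives
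$$L_\eps(P,\gamma+\delta)\geq\left(\frac{\delta\log(1/\gamma)}{4}\right)^3\left(\frac{\gamma}{4\delta}\right)^{\log(1/\gamma)},$$
and \eqref{e:B2} follows.
\end{proof}

\begin{remark}\label{r:power}
One may replace $\|A\|\leq1$ by the weaker average power constraint $\|A\|_{HS}^2\leq n$. Theorem \ref{t:A} clearly remains true. Theorem \ref{t:B} remains true for any Lipschitz constant that, like \eqref{e:WV}, is valid for every $\eps>0$. Indeed, we may then let the error probability tend to $0$ as $n\to\infty$. Compose $g$ with the nearest point projection onto the ball of radius $2\sqrt n$, which contains $X$ with probability tending to $1$. The new decoder satisfies \eqref{e:hyp} by the Cauchy--Schwarz inequality, so Theorem \ref{t:lower} applies.
\end{remark}

\end{document}
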